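# Every separable Banach space has a filter basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that there is a single filter $\mathcal F$ on $\mathbb N$ such that every separable infinite-dimensional Banach space has an $\mathcal F$-basis. All coordinate functionals of these bases are discontinuous. This answers the existence problem of Kadets and Manskova positively and the continuity problem of Ganichev and Kadets negatively. Discontinuity cannot be avoided: Pisier's space has no filter basis with continuous coordinate functionals, and hence no basis with respect to any analytic filter. On the other hand, every separable Banach space is isomorphic to a complemented subspace of a space that has a filter basis with continuous coordinate functionals.

## 1. Introduction

Filters on $\mathbb N$ are assumed to be proper and to contain the cofinite sets. Following Ganichev and Kadets [GK], a sequence $(e_n)$ in a Banach space $X$ is an **$\mathcal F$-basis** if for every $x\in X$ there is a unique scalar sequence $(a_n)$ such that
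$$\Big\{n:\ \Big\|x-\sum_{k\le n}a_ke_k\Big\|<\varepsilon\Big\}\in\mathcal F\qquad\text{for every }\varepsilon>0 .$$
A **filter basis** is an $\mathcal F$-basis for some $\mathcal F$. The linear maps $e_n^*:x\mapsto a_n$ are its coordinate functionals. The cofinite filter gives Schauder bases, and the filter of sets of density one gives statistical bases.

We settle two basic problems about this notion.

**The existence problem.** *Does every separable infinite-dimensional Banach space have a filter basis?*

Kadets and Manskova [KM, §5] call this the most intriguing open problem about filter bases. For Schauder bases the answer is negative, by Enflo [E]. Kadets and Manskova show that Pisier's space has no $\mathcal F$-basis when $\mathcal F$ belongs to a class of analytic filters which they call slow. They leave the statistical case open. In the positive direction, Avilés, Rosendal, Taylor and Tradacete [ARTT] observe that every space with a finite-dimensional decomposition has a filter basis.

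**The continuity problem.** *Are the coordinate functionals of a filter basis always continuous?*

This was asked in an equivalent form in [GK], and is restated as open in [RKS, Question 1], [ARTT] and [KM]. The answer is known to be positive in the following cases:

- filters generated by fewer than $\mathfrak p$ sets (Kochanek [K]);
- projective filters, assuming a supercompact cardinal (Kania and Swaczyna [KS]);
- analytic filters, in ZFC (de Rancourt, Kania and Swaczyna [RKS, Theorem A]).

Conversely, a filter basis with continuous coordinate functionals is a basis with respect to some Borel filter [ARTT].

Our main theorem answers both problems. It uses no axioms beyond ZFC.

**Theorem A.** *There is a filter $\mathcal F$ on $\mathbb N$ such that every separable infinite-dimensional Banach space, real or complex, has an $\mathcal F$-basis all of whose coordinate functionals are discontinuous.*

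By [RKS], this filter is not analytic. If one requires continuous coordinates, or an analytic filter, the existence problem has the opposite answer. For a biorthogonal system $(e_n,e_n^*)\subset X\times X^*$, write $S_nx=\sum_{k\le n}e_k^*(x)e_k$.

**Theorem B.** *There is a separable infinite-dimensional Banach space $X$ such that, for every biorthogonal system $(e_n,e_n^*)\subset X\times X^*$, some $x\in X$ satisfies*
$$\|S_nx\|\ge \frac{\sqrt n}{(\log n)^2}\qquad\text{for all }n\ge2 .$$
*Consequently $X$ has no filter basis with continuous coordinate functionals, and no $\mathcal F$-basis for any analytic filter $\mathcal F$. In particular, it has no statistical basis.*

As in [KM], the space is Pisier's. The argument there uses the estimate $\|S_n\|\ge c\sqrt n$. We replace it by a volume estimate, which lets us make all the partial sums large at a single vector.

For the statistical filter alone, a counterexample can also be deduced from [RKS] and the work of Fonf, Johnson, Pisier and Preiss [FJPP] on the stochastic approximation property, by averaging over $n$. For general filters, failure of the approximation property is no obstruction, as our third result shows.

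**Theorem C.** *Every separable Banach space is isomorphic to a complemented subspace of a Banach space that has a filter basis with continuous coordinate functionals.*

Thus having such a basis does not imply the approximation property. By Theorem B, it also does not pass to complemented subspaces.

**Idea of the proof of Theorem A.** Every vector can be expanded in many ways along sparse subsequences of a dense sequence $(h_j)$. We build an ideal of permitted supports for which every vector has exactly one expansion. The key step is a dimension count: for each finite union of old supports, only finitely many of our continuum many candidates for a new support create a nontrivial expansion of zero. We then encode each $h_j$ as the difference of two nearly equal consecutive basis vectors, so that filter convergence enforces the restriction on supports.

Sections 2 and 3 prove Theorem A. Sections 4 and 5 are independent of them and of each other.

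## 2. Unique sparse expansions

An *ideal* is a family of subsets of $\mathbb N$ that contains the finite sets and is closed under subsets and finite unions. We write $\mathcal I+B$ for the ideal generated by $\mathcal I$ and a set $B$. Two sets are *almost disjoint* if their intersection is finite. The scalar field is $\mathbb K$, and $\mathfrak c=2^{\aleph_0}$.

In this section we fix:

- a separable infinite-dimensional Banach space $Y$;
- a linearly independent sequence $(h_j)$ in $Y$ with $1\le\|h_j\|\le2$, such that $\{th_j:t\in\mathbb K,\ j>n\}$ is dense in $Y$ for every $n$;
- a vector space $L\supset\ell_1$ of scalar sequences such that $\Sigma c:=\sum_jc_jh_j$ converges for every $c\in L$.

Note that $L\subset c_0$. By the Hahn–Banach theorem there are bounded operators $Q_n:Y\to\ell_\infty^n$ taking $h_1,\dots,h_n$ to the unit vectors. Put $\delta_j=2^{-j}/\max_{n\le j}\|Q_n\|$. Then
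$$\|Q_n\|\sum_{j>n}\delta_j\le2^{-n}.\tag{1}$$

For an ideal $\mathcal I$ and $c\in L$, define
$$p_{\mathcal I}(c)=\inf\big\{t>0:\ \{j:|c_j|>t\delta_j\}\in\mathcal I\big\}\in[0,\infty],\qquad C(\mathcal I)=\{c\in L:p_{\mathcal I}(c)=0\}.$$
The function $p_{\mathcal I}$ is a seminorm, possibly taking the value $\infty$, and $C(\mathcal I)$ is a vector space. If $B$ and $B'$ are almost disjoint, then $(\mathcal I+B)\cap(\mathcal I+B')=\mathcal I$. Hence
$$p_{\mathcal I}=\max\{p_{\mathcal I+B},\,p_{\mathcal I+B'}\}.\tag{2}$$

**Proposition 1.** *There is an ideal $\mathcal I$ such that $\Sigma:C(\mathcal I)\to Y$ is bijective.*

We first construct the candidate supports. Call a set $A\subset\mathbb N$ **$d$-thin at $n$** if there is a set $E$ with at most $d$ elements such that
$$\sum_{j\in A\setminus E,\ j>n}\|Q_nh_j\|\le\frac1n .$$
Call $A$ **thin** if it is $2$-thin at every $n$.

**Lemma 2.** *For each $y\in Y\setminus\{0\}$ there is a family $\mathcal B_y$ of $\mathfrak c$ pairwise almost disjoint thin sets such that:*

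*(a) for every $B\in\mathcal B_y$ there is $d^B\in\ell_1$, supported in $B$, with $\Sigma d^B=y$;*

*(b) there are infinitely many $n$ at which all members of $\mathcal B_y$ are $1$-thin.*

*Proof.* We carry out the classical Banach–Mazur successive approximation along a binary tree. Start with $n_0=1$, $U_0=Y\setminus\{0\}$ and $y_\emptyset=y$.

Let $k\ge1$. Suppose that $n_{k-1}$, the open set $U_{k-1}$, and vectors $y_s\in U_{k-1}$ for $s\in\{0,1\}^{k-1}$ have been defined. Put
$$U_k=\Big\{v\in Y:\ \max_{n\le n_{k-1}}\|Q_nv\|<\frac{2^{-k-1}}{n_{k-1}}\|v\|\Big\}.$$
This set is open, omits $0$, and is invariant under multiplication by nonzero scalars. It is nonempty because $\bigcap_{n\le n_{k-1}}\ker Q_n$ has finite codimension.

For $s\in\{0,1\}^k$ with predecessor $s^-$, consider the open set
$$O_s=\{v\in U_{k-1}:\ y_{s^-}-v\in U_k,\ \ \|y_{s^-}-v\|<2^{-k}\}.$$
It is nonempty, since it contains $y_{s^-}-u$ for all sufficiently small $u\in U_k$. By density, we can choose distinct indices $j(s)>n_{k-1}$ and scalars $t_s$ with $t_sh_{j(s)}\in O_s$. Put
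$$y_s=y_{s^-}-t_sh_{j(s)},\qquad n_k=\max\{j(s):s\in\{0,1\}^k\}.$$
Then $y_s\in U_k$, $\|y_s\|<2^{-k}$ and $h_{j(s)}\in U_{k-1}$. This completes the recursion.

For $\sigma\in\{0,1\}^{\mathbb N}$ let $B_\sigma=\{j(\sigma|k):k\ge1\}$. These sets are infinite and pairwise almost disjoint. Let $\mathcal B_y$ consist of them. We have
$$y=\sum_kt_{\sigma|k}h_{j(\sigma|k)},\qquad |t_{\sigma|k}|\le\|y_{\sigma|(k-1)}\|+\|y_{\sigma|k}\|,$$
which proves (a).

Given $n$, let $k\ge1$ be least with $n\le n_k$. If $l<k$, then $j(\sigma|l)<n$. If $l\ge k+2$, then $h_{j(\sigma|l)}\in U_{l-1}$ and $n\le n_{l-2}$, so
$$\|Q_nh_{j(\sigma|l)}\|\le 2^{1-l}/n.$$
Thus $E=\{j(\sigma|k),\,j(\sigma|(k+1))\}$ shows that $B_\sigma$ is $2$-thin at $n$. If $n=n_k$, then $j(\sigma|k)\le n$, and this element can be dropped from $E$. This proves (b). ∎

For $A\subset\mathbb N$, consider the expansions of zero whose coefficients are very small outside $A$:
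$$N(A)=\Big\{c\in L:\ \Sigma c=0,\ \ \sup_{j\notin A}|c_j|/\delta_j<\infty\Big\}.$$
This vector space increases with $A$ and is unaffected by finite changes of $A$.

**Lemma 3.** *Let $m,r\ge0$ and $y\ne0$. If $A$ is a union of $m$ thin sets and $B_1,\dots,B_r\in\mathcal B_y$, then*
$$\dim N(A\cup B_1\cup\dots\cup B_r)\le2m+r .$$
*In particular, $N(A)$ is finite-dimensional and $N(\emptyset)=\{0\}$.*

*Proof.* Put $D=A\cup B_1\cup\dots\cup B_r$. By Lemma 2(b), for infinitely many $n$ there is a set $E_n$ with $|E_n|\le2m+r$ and
$$\sum_{j\in D\setminus E_n,\ j>n}\|Q_nh_j\|\le\frac{m+r}{n}.$$
Suppose that $V\subset N(D)$ is a subspace of dimension $2m+r+1$. Give it the norm $\|c\|_\infty+\sup_{j\notin D}|c_j|/\delta_j$. For each such $n$, choose $c^{(n)}\in V$ of norm one that vanishes on $E_n$. Applying $Q_n$ to the equation $\Sigma c^{(n)}=0$ and using (1), we get
$$\max_{j\le n}|c^{(n)}_j|\le\sum_{j>n}|c_j^{(n)}|\,\|Q_nh_j\|\le\frac{m+r}n+2^{1-n}.$$
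So $c^{(n)}\to0$ coordinatewise. This is impossible on the compact unit sphere of $V$. ∎

For an ideal $\mathcal I$, put $N(\mathcal I)=\bigcup_{A\in\mathcal I}N(A)$. This space contains $C(\mathcal I)\cap\ker\Sigma$. The next lemma is the inductive step. Its part (ii) will preserve injectivity at limit stages.

**Lemma 4.** *Let $\mathcal I$ be an ideal generated by fewer than $\mathfrak c$ thin sets. Suppose that $\Sigma$ is injective on $C(\mathcal I)$ and that $y\in Y\setminus\Sigma(C(\mathcal I))$. Then there is $B\in\mathcal B_y$ such that:*

*(i) $\Sigma$ is injective on $C(\mathcal I+B)$;*

*(ii) $p_{\mathcal I+B}=p_{\mathcal I}$ on $N(\mathcal I)$;*

*(iii) $y\in\Sigma(C(\mathcal I+B))$.*

*Proof.* Part (iii) holds for every $B\in\mathcal B_y$, because $d^B\in C(\mathcal I+B)$. Fix a union $A$ of $m\ge0$ generators of $\mathcal I$.

*Claim 1. At most $2m+1$ sets $B\in\mathcal B_y$ satisfy $N(A\cup B)\cap C(\mathcal I+B)\ne\{0\}$.*

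Let $B_1,\dots,B_r$ be distinct such sets. Choose nonzero $c^i\in N(A\cup B_i)\cap C(\mathcal I+B_i)$, and write $d^i=d^{B_i}$. We show that $c^1,\dots,c^r,d^1,\dots,d^r$ are linearly independent.

Suppose that $\sum_iw^i=0$, where $w^i=a_ic^i+b_id^i$. Then
$$w^i\in C(\mathcal I+B_i)\qquad\text{and}\qquad w^i=-\sum_{l\ne i}w^l\in C\Big(\mathcal I+\bigcup_{l\ne i}B_l\Big).$$
By (2), $w^i\in C(\mathcal I)$. Since $\Sigma w^i=b_iy$ and $y\notin\Sigma(C(\mathcal I))$, we get $b_i=0$. Injectivity on $C(\mathcal I)$ now gives $w^i=0$, so $a_i=0$.

It follows that
$$c^1,\dots,c^r,\ d^2-d^1,\dots,d^r-d^1$$
are $2r-1$ independent elements of $N(A\cup B_1\cup\dots\cup B_r)$. Lemma 3 gives $2r-1\le2m+r$, which proves the claim.

*Claim 2. For all but countably many $B\in\mathcal B_y$, we have $p_{\mathcal I+B}=p_{\mathcal I}$ on $N(A)$.*

Both functions are finite seminorms on the finite-dimensional space $N(A)$, so they are continuous there. It therefore suffices that they agree on a fixed countable dense subset. By (2), for each $c$ at most one $B\in\mathcal B_y$ has $p_{\mathcal I+B}(c)\ne p_{\mathcal I}(c)$. This proves the claim.

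There are fewer than $\mathfrak c$ choices of $A$, and each has only countably many exceptional sets in the two claims. Choose $B\in\mathcal B_y$ that is exceptional for no $A$. Then (ii) holds. If $c\in C(\mathcal I+B)$ and $\Sigma c=0$, then $c\in N(A\cup B)$ for some $A$ as above, and so $c=0$. This proves (i). ∎

*Proof of Proposition 1.* Enumerate $Y=\{y_\alpha:\alpha<\mathfrak c\}$. We construct increasing ideals $\mathcal I_\alpha$ for $\alpha\le\mathfrak c$, adding at most one thin generator at each successor step, such that:

1. $\Sigma$ is injective on $C(\mathcal I_\alpha)$;
2. $p_{\mathcal I_\alpha}=p_{\mathcal I_\beta}$ on $N(\mathcal I_\beta)$ for all $\beta<\alpha$;
3. $y_\beta\in\Sigma(C(\mathcal I_\alpha))$ for all $\beta<\alpha$.

Let $\mathcal I_0$ be the ideal of finite sets. Condition 1 holds because $N(\emptyset)=\{0\}$.

If $y_\alpha\in\Sigma(C(\mathcal I_\alpha))$, put $\mathcal I_{\alpha+1}=\mathcal I_\alpha$. Otherwise put $\mathcal I_{\alpha+1}=\mathcal I_\alpha+B$, with $B$ given by Lemma 4. In both cases the three conditions are preserved.

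At a limit ordinal $\alpha\le\mathfrak c$, put $\mathcal I_\alpha=\bigcup_{\beta<\alpha}\mathcal I_\beta$. Then $p_{\mathcal I_\alpha}=\inf_{\beta<\alpha}p_{\mathcal I_\beta}$, which gives conditions 2 and 3. Suppose that $c\in C(\mathcal I_\alpha)$ and $\Sigma c=0$. The set $\{j:|c_j|>\delta_j\}$ lies in some $\mathcal I_\beta$ with $\beta<\alpha$, so $c\in N(\mathcal I_\beta)$. By condition 2, $p_{\mathcal I_\beta}(c)=p_{\mathcal I_\alpha}(c)=0$. Condition 1 at stage $\beta$ now gives $c=0$.

The ideal $\mathcal I=\mathcal I_{\mathfrak c}$ is as required. ∎

## 3. Proof of Theorem A

For an ideal $\mathcal J$, define the filter
$$\mathcal F_{\mathcal J}=\big\{F\subset\mathbb N:\ \{j:2j\notin F\}\text{ is finite and }\{j:2j-1\notin F\}\in\mathcal J\big\}.$$
A sequence $(s_n)$ converges to $x$ along $\mathcal F_{\mathcal J}$ if and only if $s_{2j}\to x$ and $\{j:\|s_{2j-1}-x\|>\varepsilon\}\in\mathcal J$ for every $\varepsilon>0$.

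The set $M$ in the next proposition serves only to make one filter work for all spaces. For a single space one can take $M=\mathbb N$.

**Proposition 5.** *Let $X$ be a separable infinite-dimensional Banach space and let $M\subset\mathbb N$ be infinite. There are a sequence $(e_n)$ in $X$ and an ideal $\mathcal I$ on $M$ with the following property. For every ideal $\mathcal J$ on $\mathbb N$ with $\mathcal J\cap\mathcal P(M)=\mathcal I$, the sequence $(e_n)$ is an $\mathcal F_{\mathcal J}$-basis of $X$, and all its coordinate functionals are discontinuous.*

*Proof.* **Construction.** By Mazur's theorem, $X$ contains a normalized basic sequence. Its even terms form a basis of a closed subspace $Z$ of infinite codimension. Let $q:X\to Y=X/Z$ be the quotient map, and consider the nonempty open set
$$G=\{x\in X:\ \|x\|<2,\ \|qx\|>1\}.$$

Choose a sequence $(x_j)_{j\in M}$, dense in $G$, such that the vectors $h_j=qx_j$ are linearly independent. This can be done recursively, because the sum of $Z$ and a finite-dimensional subspace has empty interior. Every tail of $(x_j)_{j\in M}$ is dense in $G$, and $q(G)=\{y:1<\|y\|<2\}$. Hence $(h_j)_{j\in M}$ satisfies the assumptions of Section 2, with $M$ identified with $\mathbb N$ in increasing order. Let $(\delta_j)_{j\in M}$ be the numbers defined there, and put $\delta_j=1$ for $j\notin M$.

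Split the basis of $Z$ into consecutive blocks indexed by $j\in\mathbb N$. For $j\in M$, the block is a single vector, which we call $u_j$. For $j\notin M$, it consists of two vectors, which we call $u_j$ and $x_j$. Now define
$$e_{2j-1}=u_j,\qquad e_{2j}=u_j+\delta_jx_j\qquad(j\in\mathbb N).$$

Consider series of the form
$$\sum_{j=1}^\infty(b_ju_j+c_jx_j).\tag{3}$$
If (3) converges, then $c_j\to0$. Along $M$ this follows by applying $q$. Outside $M$ it follows from the uniform boundedness of the coordinate functionals of the basis of $Z$. Since $\|x_j\|\le2$ and $\|u_j\|=1$, we also get $b_j\to0$.

Let $L$ be the space of restrictions $c|_M$ arising from convergent series (3). Then $L\supset\ell_1(M)$. The series $\Sigma(c|_M)=\sum_{j\in M}c_jh_j$ converges, being the image of (3) under $q$. Proposition 1 therefore gives an ideal $\mathcal I$ on $M$ such that $\Sigma:C(\mathcal I)\to Y$ is bijective. Let $\mathcal J$ be as in the statement.

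**The convergent expansions.** For an arbitrary scalar sequence $(a_n)$, put
$$b_j=a_{2j-1}+a_{2j},\qquad c_j=\delta_ja_{2j}.$$
This is a linear bijection between sequences $a$ and pairs of sequences $(b,c)$. The partial sums $s_n=\sum_{k\le n}a_ke_k$ satisfy
$$s_{2n}=\sum_{j\le n}(b_ju_j+c_jx_j),\qquad s_{2n-1}=s_{2n-2}+\Big(b_n-\frac{c_n}{\delta_n}\Big)u_n .$$
If $(s_{2n})$ converges, then $c|_M\in L$, $b_n\to0$, and $c_n/\delta_n\to0$ outside $M$. Consequently,
$$s_n\to x\text{ along }\mathcal F_{\mathcal J}\quad\Longleftrightarrow\quad\text{(3) converges to }x\ \text{ and }\ c|_M\in C(\mathcal I).\tag{4}$$

**Existence.** Given $x\in X$, choose the element of $C(\mathcal I)$ that $\Sigma$ maps to $qx$. By the definition of $L$, it equals $c|_M$ for some convergent series (3), with sum $x'$ say. Then $x-x'\in Z$. Adding the basis expansion of $x-x'$ to (3) leaves $c|_M$ unchanged and makes the sum equal to $x$. By (4), this gives an expansion of $x$.

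**Uniqueness.** Suppose that $s_n\to0$ along $\mathcal F_{\mathcal J}$. By (4), $c|_M\in C(\mathcal I)$ and $\Sigma(c|_M)=0$, so $c|_M=0$. Now (3) is an expansion of zero in the basis of $Z$, with its terms grouped in blocks. Thus $b=c=0$, and so $a=0$.

**Discontinuity.** Since $x_j=(e_{2j}-e_{2j-1})/\delta_j$, each $e_n^*$ vanishes on a tail of $(x_j)_{j\in M}$. That tail is dense in the open set $G$. As $e_n^*(e_n)=1$, the functional $e_n^*$ is discontinuous. ∎

*Proof of Theorem A.* Up to isometry there are at most $\mathfrak c$ separable infinite-dimensional real or complex Banach spaces. Assign pairwise almost disjoint infinite sets $M_X\subset\mathbb N$ to a system of representatives $X$. Proposition 5 gives an ideal $\mathcal I_X$ on each $M_X$.

Let $\mathcal J$ be the ideal generated by all the $\mathcal I_X$. By almost disjointness, $\mathcal J\cap\mathcal P(M_X)=\mathcal I_X$ for every $X$. So $\mathcal F=\mathcal F_{\mathcal J}$ works for all $X$. ∎

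## 4. Proof of Theorem B

We work over the reals and treat complex scalars at the end. Write $|\cdot|$ for volume, $B_E$ for the unit ball of a space $E$, and $\omega_n$ for the volume of the Euclidean ball $B_2^n$. We use three published results.

**(P)** (Pisier [P1]; see also [P2, Chapter 10].) There is a separable infinite-dimensional Banach space $X$ such that $X$ and $X^*$ have cotype 2 and every bounded operator $X\to\ell_2$ is absolutely summing. In particular, there is a constant $\Gamma$ such that the 2-summing norm satisfies $\pi_2(T)\le\Gamma\|T\|$ for all $T:X\to\ell_2$.

**(BM1)** (Bourgain and Milman [BM].) The unit ball of an $n$-dimensional normed space $E$ contains a centred ellipsoid $D$ with $|B_E|\le V^n|D|$. Here $V$ depends only on an upper bound for the cotype 2 constant of $E$.

**(BM2)** (Bourgain and Milman [BM].) There is an absolute constant $\beta>0$ such that $|K|\,|K^\circ|\ge\beta^n\omega_n^2$ for every symmetric convex body $K\subset\mathbb R^n$ and its polar $K^\circ$.

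Fix any space $X$ as in (P).

**Lemma 6.** *There is $c>0$ such that every bounded projection $P$ of $X$ onto an $n$-dimensional subspace $E$ satisfies*
$$|\overline{P(B_X)}|\ge(c\sqrt n)^n\,|B_E| .$$

*Proof.* Identify $E$ linearly with $\mathbb R^n$ and put $K=\overline{P(B_X)}$. Via $P^*$, the body $K^\circ$ is the unit ball of a subspace of $X^*$. By (BM1), there are invertible matrices $u,v$ such that $uB_2^n\subset B_E$, $vB_2^n\subset K^\circ$ and
$$|B_E|\le V^n|\det u|\,\omega_n,\qquad|K^\circ|\le V^n|\det v|\,\omega_n,$$
where $V$ depends only on $X$.

The operators $u:\ell_2^n\to X$ and $v^{\mathsf T}P:X\to\ell_2^n$ have norm at most one. Their composition is $v^{\mathsf T}u$. Its Hilbert–Schmidt norm is therefore at most $\pi_2(v^{\mathsf T}P)\le\Gamma$. The arithmetic–geometric mean inequality, applied to the squared singular values, gives $|\det(v^{\mathsf T}u)|\le(\Gamma/\sqrt n)^n$. Using (BM2), we obtain
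$$|B_E|\,|K^\circ|\le\Big(\frac{V^2\Gamma}{\sqrt n}\Big)^n\omega_n^2\le\Big(\frac{V^2\Gamma}{\beta\sqrt n}\Big)^n|K|\,|K^\circ| .$$
Take $c=\beta/(V^2\Gamma)$. ∎

The next lemma is a standard weak form of the Rogers–Shephard inequality for sections and projections. We include its proof.

**Lemma 7.** *Let $\xi$ be uniformly distributed in a convex body $K\subset\mathbb R^N$, and let $T:\mathbb R^N\to\mathbb R^n$ be linear and onto. Then for every Borel set $H\subset\mathbb R^n$,*
$$\mathbb P(T\xi\in H)\le2^N|H|/|TK| .$$

*Proof.* The case $n=N$ is clear. Otherwise we may assume that $T$ is a coordinate projection. Let $\varphi(v)$ be the $(N-n)$-dimensional volume of $K\cap T^{-1}(v)$, so that $T\xi$ has density $\varphi/|K|$.

Fix $v_0\in TK$. For each $v\in TK$, convexity shows that the fibre over $(v_0+v)/2$ contains a translate of the fibre over $v_0$ dilated by $1/2$. Hence $\varphi\ge2^{-(N-n)}\varphi(v_0)$ on the set $(v_0+TK)/2$, which has volume $2^{-n}|TK|$. Integrating gives $|K|\ge2^{-N}\varphi(v_0)|TK|$. So the density is at most $2^N/|TK|$. ∎

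*Proof of Theorem B.* Given a biorthogonal system, put $E_n=\operatorname{span}(e_1,\dots,e_n)$ and $K_n=\overline{S_n(B_X)}$. For $n\le N$ we have $S_nS_N=S_n$, and hence $S_nK_N=K_n$.

Let $\xi_1,\xi_2,\dots$ be independent random vectors, with $\xi_k$ uniformly distributed in $K_{2^k}$. We lift them measurably to bounded vectors of $X$. Fix a dense sequence $(w_i)$ in $B_X$. Take the first $i$ with $\|\xi_k-S_{2^k}w_i\|<1$, and put
$$z_k=w_i+\xi_k-S_{2^k}w_i.$$
Then $z_k$ is a Borel function of $\xi_k$, with $\|z_k\|\le2$ and $S_{2^k}z_k=\xi_k$. Define the random vector
$$x=\sum_{k\ge1}k^{-2}z_k .$$

Let $n\ge2$, and choose $k$ with $2^{k-1}<n\le2^k$. Then $k^2S_nx=S_n\xi_k+w$, where $w\in E_n$ is independent of $\xi_k$. Conditioning on $w$ and applying Lemmas 7 and 6, we get
$$\mathbb P\Big(\|S_nx\|\le\frac{c\sqrt n}{8k^2}\Big)\le2^{2^k}\Big(\frac{c\sqrt n}8\Big)^n\frac{|B_{E_n}|}{|K_n|}\le4^n8^{-n}=2^{-n}.$$
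These probabilities sum to at most $1/2$. Hence some realization of $x$ avoids all these events. Since $k\le2\log_2n$, a scalar multiple of this $x$ satisfies the required inequality.

A filter basis with continuous coordinate functionals is a biorthogonal system for which every sequence $(S_nx)$ has a bounded subsequence. So $X$ has no such basis. By [RKS, Theorem A], every basis with respect to an analytic filter has continuous coordinate functionals. The statistical filter is Borel, so the remaining assertions follow. ∎

For complex scalars, use the complexification of $X$. Its underlying real space is isomorphic to $X\oplus X$ and again satisfies (P). Apply the real result to the system $e_1,ie_1,e_2,ie_2,\dots$, with functionals $\operatorname{Re}e_n^*$ and $\operatorname{Im}e_n^*$.

## 5. Proof of Theorem C

The construction is modelled on Pełczyński's embedding of a separable space with the bounded approximation property as a complemented subspace of a space with a basis [Pe]. The following lemma holds in every Banach space and replaces the approximation hypothesis.

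**Lemma 8.** *Let $E$ be a finite-dimensional subspace of a Banach space $X$, and let $m\ge1$. There is a finite set $\mathcal T(E,m)$ of bounded projections of $X$ onto $E$ such that, for all $y_1,\dots,y_m\in X$, some $T\in\mathcal T(E,m)$ satisfies*
$$\max_i\|y_i-Ty_i\|\le(2m+4)\max_i\operatorname{dist}(y_i,E).$$

*Proof.* Choose a quotient map $Q$ of $X$ onto a finite-dimensional space $F$ such that $\|Qe\|\ge\|e\|/2$ for $e\in E$.

Let $\eta_1,\dots,\eta_m\in B_F$. The subspace $QE$ has codimension at most $m$ in $QE+\operatorname{span}(\eta_i)$. By Auerbach's lemma, the latter space has a projection onto $QE$ of norm at most $m+1$. Compose it with $(Q|_E)^{-1}$ and extend linearly to $F$. This gives a linear map $R:F\to E$ with $RQ|_E=\mathrm{Id}_E$ and $\max_i\|R\eta_i\|<2m+3$.

The last condition is open in $(\eta_i)$. By compactness, finitely many maps $R$ suffice for all points of $(B_F)^m$. Let $\mathcal T(E,m)$ consist of the corresponding projections $RQ$. By homogeneity, for any $y_1,\dots,y_m$ one of them satisfies $\max_i\|Ty_i\|\le(2m+3)\max_i\|y_i\|$. Apply this after subtracting from each $y_i$ a nearest point of $E$. ∎

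*Proof of Theorem C.* We may assume that $X$ is infinite-dimensional. Let $X_1\subset X_2\subset\cdots$ be finite-dimensional subspaces with dense union. Put $\mathcal T_k=\bigcup_{m\le k}\mathcal T(X_k,m)$, and choose positive integers
$$r_k\ge k\max_{T\in\mathcal T_k}\|\mathrm{Id}-T\| .$$

**A sequence of operators.** Form a list by running through $\mathcal T_1$ a total of $r_1$ times, then through $\mathcal T_2$ a total of $r_2$ times, and so on. If $T\in\mathcal T_k$ is followed by $T'$, then $T'-T$ has finite rank and vanishes on $X_k$. Write it as a nonempty finite sum of operators $f\otimes v:x\mapsto f(x)v$, where $0\ne f\in X^*$ vanishes on $X_k$. We allow $v=0$. Write the first member of the list as a sum of operators $f\otimes v$ with $f\neq0$ as well.

Concatenating these sums gives operators $T_n=\sum_{j\le n}f_j\otimes v_j$, with all $f_j\ne0$, such that:

(a) if $x\in\bigcup_kX_k$, then $f_n(x)=0$ and $T_nx=x$ for all large $n$;

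(b) for each $k$ there are $r_k$ disjoint finite intervals of integers in $[k,\infty)$, on each of which $T_n$ takes every value in $\mathcal T_k$.

**The space.** Put $Jx=(f_n(x))_n\in\mathbb K^{\mathbb N}$. Let $P_n$ be truncation of a sequence after its $n$th coordinate, and let $P_\infty$ and $T_\infty$ be the identity maps. Let $\Lambda$ be the Banach space of families $\mathbf y=(y_l)_{l\in\mathbb N\cup\{\infty\}}$ in $X$ with
$$\|\mathbf y\|=\sum_{l\le\infty}\big(\|y_l\|+\|T_ly_l\|\big)<\infty .$$
The map $\Phi\mathbf y=\sum_{l\le\infty}P_lJy_l$ is continuous from $\Lambda$ to $\mathbb K^{\mathbb N}$. Give $W=\Phi(\Lambda)$ the quotient norm. Then $W$ is a Banach space of sequences with continuous coordinates, and
$$\|P_lJy\|_W\le\|y\|+\|T_ly\|\qquad(y\in X,\ l\le\infty).\tag{5}$$
In particular, $J:X\to W$ is bounded. Since each $f_n$ is nonzero, $W$ contains the unit vectors.

For $w=\Phi\mathbf y$, put $z_n=\sum_{n<l\le\infty}y_l$. Then $z_n\to y_\infty$ and
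$$P_nw=\sum_{l\le n}P_lJy_l+P_nJz_n .\tag{6}$$

*Claim. For any $\mathbf y^1,\dots,\mathbf y^m\in\Lambda$ there are $n_k\to\infty$ such that $T_{n_k}z^i_{n_k}\to y^i_\infty$ for every $i$.*

Let $C=\sum_i\|\mathbf y^i\|$ and $k\ge m$. One of the $r_k$ intervals in (b), say $I_k$, satisfies $\sum_i\sum_{l\in I_k}\|y^i_l\|\le C/r_k$. With $a_k=\min I_k$, we thus have $\|z_n^i-z^i_{a_k}\|\le C/r_k$ for $n\in I_k$. Apply Lemma 8 to the vectors $z^i_{a_k}$. By (b) and the choice of $r_k$, there is $n_k\in I_k$ such that
$$\max_i\|(\mathrm{Id}-T_{n_k})z^i_{n_k}\|\le(2m+4)\max_i\operatorname{dist}(z^i_{a_k},X_k)+\frac Ck .$$
The right side tends to zero because $z^i_{a_k}\to y^i_\infty$. This proves the claim.

**The unit vectors form a filter basis.** Let $w=\Phi\mathbf y$, and suppose that $n_k\to\infty$ and $T_{n_k}z_{n_k}\to y_\infty$. For $x\in\bigcup_kX_k$ and large $n$, (a) and (5) give
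$$\begin{aligned}\|P_nJz_n-Jy_\infty\|_W&\le\|P_nJ(z_n-x)\|_W+\|J(x-y_\infty)\|_W\\&\le\|z_n-x\|+\|T_nz_n-x\|+2\|x-y_\infty\| .\end{aligned}$$
Along $(n_k)$ the right side tends to $4\|x-y_\infty\|$, which can be made arbitrarily small. So $P_{n_k}Jz_{n_k}\to Jy_\infty$, and (6) gives $P_{n_k}w\to w$.

By the claim, any finitely many of the sets $\{n:\|w-P_nw\|_W<\varepsilon\}$, with $w\in W$ and $\varepsilon>0$, have infinite intersection. Together with the cofinite sets they therefore generate a filter $\mathcal F$, along which $P_nw\to w$ for every $w\in W$. Continuity of the coordinates gives uniqueness of expansions. Thus the unit vectors form an $\mathcal F$-basis of $W$ with continuous coordinate functionals.

**Complementation.** Define the contraction $\Psi:\Lambda\to X$ by $\Psi\mathbf y=\sum_{l\le\infty}T_ly_l$. For $w=\Phi\mathbf y$, formula (6) gives
$$\sum_{j\le n}w_jv_j=\sum_{l\le n}T_ly_l+T_nz_n .$$
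By the claim, the right side tends to $\Psi\mathbf y$ along a subsequence. Hence $\Psi$ vanishes on $\ker\Phi$ and induces a contraction $R:W\to X$. Since $RJ=\mathrm{Id}_X$, the map $J$ is an isomorphic embedding, and $JR$ is a bounded projection onto $J(X)$. ∎
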